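\documentclass[10pt,a4paper,oneside]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}

\title[The dual code of the elliptic quadric]{The minimum weight of the dual code of the elliptic quadric $Q^-(5,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
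Let $q$ be a power of a prime $p\ge 5$. We show that the $p$-ary dual code of points and lines of the elliptic quadric $Q^-(5,q)$ has minimum weight $(q+1)^2(q-1)$, and we determine all words of this weight.
\end{abstract}

\maketitle

\section{Introduction}

The incidence matrix of a finite geometry defines a linear code, whose dual consists of the functions on the points that sum to zero on every line. For generalized quadrangles, the study of these codes goes back to Bagchi and Sastry \cite{BS}. The dual codes later attracted interest as low-density parity-check codes, see \cite{KMS}. For the quadrangles $W(q)$ and $H(3,q^2)$, a word of minimum weight is supported on two mutually orthogonal sets of $q+1$ points. The quadrangle formed by the points and lines of the elliptic quadric $Q^-(5,q)$ has no words of this simple kind, and the following question was left open by Pepe, Storme and Van de Voorde \cite[Section 6]{PSV}.

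\begin{question}\label{q}
Let $q$ be a power of a prime $p$. What is the minimum weight of a nonzero $\Fp$-valued function on the points of $Q^-(5,q)$ that sums to zero on every line of the quadric?
\end{question}

To our knowledge, the best bounds on this minimum weight $d$ are those recorded in \cite{PSV}:
\begin{equation}\label{known}
q^3+q+2\le d\le 2(q^3-q^2+q).
\end{equation}
The lower bound comes from Tanner's eigenvalue method \cite{T}, and the upper bound from the difference of two tangent cones. The analogous question for the points and generators of $H(2n+1,q^2)$ was answered for large $q$ in \cite{DV}.

Question \ref{q} has a counterpart in spectral graph theory. The real functions with zero line sums are the eigenfunctions for the least eigenvalue of the collinearity graph. Evans, Goryainov and Shalaginov \cite[Problem 1]{EGS} asked for the eigenfunctions of smallest support for the negative eigenvalue of a polar graph. Adriaensen and Wittebol \cite{AW} settled the cases in which the weight distribution bound is tight, and showed that elliptic quadrics are not among them.

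We answer both questions for $Q^-(5,q)$ in characteristic at least $5$. Let $\pi$ be a plane meeting the quadric in a non-degenerate conic. Its polar plane $\pi^\perp$ also meets the quadric in a conic, and the $(q+1)^2$ lines joining the two conics lie on the quadric. We write $S_\pi$ for the set of points of these lines that lie on neither conic.

\begin{theorem}\label{main}
Let $q$ be a power of a prime $p\ge5$. The $p$-ary dual code of points and lines of $Q^-(5,q)$ has minimum weight
$$d=(q+1)^2(q-1).$$
The supports of the words of weight $d$ are precisely the sets $S_\pi$, and each of them supports a unique word up to a scalar.
\end{theorem}

The statement for eigenfunctions is Corollary \ref{real}. In Corollary \ref{higher} we also determine the minimum weight for every elliptic quadric $Q^-(2n+1,q)$ up to a factor $1+O(q^{-3})$.

The proof takes place on the Hermitian surface, whose lines correspond to the points of $Q^-(5,q)$. We show that a word is the system of residues of a logarithmic $1$-form annihilated by the Frobenius vector field. For a word of small weight, expanding this form along one line of the support determines all lines of the support that meet it. Building logarithmic forms from invariant curves is an idea of Darboux, see \cite{J}. The Frobenius vector field appears for instance in \cite{Hi}, and tangency to it underlies the St\"ohr--Voloch method \cite{SV}. The degree comparisons in Section \ref{local} are in the tradition of R\'edei \cite{R}.

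\section{Preliminaries}\label{prel}

Throughout, $q$ is a power of an odd prime $p$, and $k$ is an algebraic closure of $\Fq$. We write $\eta$ for the quadratic character of $\Fq$ and $\Tr$ for the trace from $\Fqt$ to $\Fq$. Let $X\subset\PP^3_k$ be the Hermitian surface
\begin{equation}\label{herm}
x_0x_3^q-x_0^qx_3+x_1x_2^q-x_1^qx_2=0.
\end{equation}
A point of $X$ is called \emph{rational} if it is defined over $\Fqt$, and a \emph{generator} is a line on $X$ defined over $\Fqt$.

We use the following standard facts, see \cite{BC,PT}. The surface has $(q^2+1)(q^3+1)$ rational points. The tangent plane at a rational point meets $X$ in the $q+1$ generators through that point. No three generators form a triangle. The unitary group is transitive on triples consisting of a generator and two distinct rational points on it.

Let $H$ be the class of a plane section, so that $H^2=q+1$. Intersecting a generator $L$ with a tangent plane section containing it gives $L^2=1-q$. Since $X$ is a smooth surface of degree $q+1$ in $\PP^3$, its canonical bundle is $\OO_X(q-3)$. Moreover, $H^1(X,\OO_X(j))=0$ for all $j$, and every section of $\OO_X(j)$ is given by a form of degree $j$. The Hodge index theorem \cite[Chapter V, Theorem 1.9]{H} states that every divisor $D$ satisfies
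\begin{equation}\label{hodge}
D^2\le (D\cdot H)^2/(q+1),
\end{equation}
with equality only if $D$ is numerically a rational multiple of $H$.

The next lemma is proved by counting point--generator incidences, as Beelen, Datta and Homma do in \cite{BDH}.

\begin{lemma}\label{count}
An effective divisor $D$ on $X$ contains at most $(q^2+1)\,D\cdot H$ rational points.
\end{lemma}
\begin{proof}
We may assume that $D$ is an irreducible curve and not a generator. Adding the tangent plane sections at all rational points shows that the sum of all generators is numerically equivalent to $(q^3+1)H$. Each rational point of $D$ lies on $q+1$ generators, so there are at most $(q^3+1)(D\cdot H)/(q+1)$ such points.
\end{proof}

Given a generator $L$, we can choose coordinates in which \eqref{herm} holds and $L=\{x_2=x_3=0\}$. On the chart $x_0\ne0$ put $t=x_1/x_0$, $s=x_2/x_0$ and $z=x_3/x_0$. Then $z^q-z+ts^q-t^qs=0$. Hence $(t,s)$ are \'etale coordinates on this chart, and along $L$ we have
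\begin{equation}\label{z}
z=-t^qs+O(s^q).
\end{equation}
We name the points of $L$ by their coordinate $t$. The generators other than $L$ through $a\in\Fqt$ are the lines $L_{a,y}$ with local equation $t-a-ys=0$, where $y\in\Fq$.

Let $V$ be the six-dimensional $\Fq$-space of vectors $(y_0,y_1,\xi,y_2,y_3)$ with $y_i\in\Fq$ and $\xi\in\Fqt$. We equip it with the elliptic quadratic form
$$Q=y_0y_3+y_1y_2-\xi^{q+1}$$
and its polar form $\langle\,,\rangle$. The Pl\"ucker coordinates
$$(p_{01},p_{02},p_{03},p_{12},p_{13},p_{23})=(y_0,y_1,-\xi^q,\xi,-y_2,y_3)$$
give the classical duality between $X$ and $Q^-(5,q)$, see \cite[3.2.3]{PT}. Generators correspond to points of the quadric, and the pencils of generators through rational points correspond to its lines. In particular,
\begin{equation}\label{pl}
L=(1,0,0,0,0)\qquad\text{and}\qquad L_{a,y}=(y,1,a,a^{q+1},0).
\end{equation}
From now on, a \emph{word} is an $\Fp$-valued function on the generators that sums to zero on every pencil. These are the words of the code in Question \ref{q}.

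We now construct words attaining the weight in Theorem \ref{main}. The geometry behind them is Segre's theory of commuting polarities \cite{Se}, which is also the source of the hemisystems of Cossidente and Penttila \cite{CP}.

Let $E=\Fq[\iota]/(\iota^2-\Delta)$ with $\Delta\in\Fq^*$, so that $E$ is either $\Fq\times\Fq$ or $\Fqt$. Write $\Tr_E$ and $\Nm$ for its trace and norm. Suppose that $V$ is given the structure of a free $E$-module, together with an $E$-valued quadratic form $Q_E$ such that $Q=\Tr_E Q_E$. Call $x\in V$ \emph{unimodular} if $Ex\cong E$. All non-degenerate ternary forms over a finite field are similar, so in a suitable basis $Q_E=\gamma(X_0X_2-X_1^2)$ with $\gamma\in E^*$. The unimodular zeros of $Q_E$ are the vectors
$$x=\lambda\,(r_0^2,r_0r_1,r_1^2),\qquad \lambda\in E^*,\quad Er_0+Er_1=E.$$
The sign $c_E(x):=\eta(\Nm\lambda)$ depends only on the point of $Q^-(5,q)$ spanned by $x$. We put $c_E=0$ at all other points.

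\begin{proposition}\label{attained}
The integer-valued function $c_E$ sums to zero on every line of $Q^-(5,q)$. More precisely, if $c_E(x)\neq0$, then every line of the quadric through $x$ other than $\PP(Ex)$ contains exactly one further point of the support. Every set $S_\pi$ is the support of such a function and has $(q+1)^2(q-1)$ points.
\end{proposition}
\begin{proof}
The form $\Tr_E(\gamma X_0X_2)$ is hyperbolic and $Q$ is elliptic, so the binary form $\Tr_E(\gamma X_1^2)$ is anisotropic. Its determinant is $4\Delta\Nm\gamma$, whence $\eta(-\Delta\Nm\gamma)=-1$.

The sum of $c_E$ over $\PP(Ex)$ is zero because $\Nm\colon E^*\to\Fq^*$ is surjective. Take another line of the quadric through $x$, spanned by $x$ and $x'$. Both $Q_E(x')$ and the $E$-valued polar product $\langle x,x'\rangle_E$ have trace zero, so they lie in $\Fq\iota$. The latter is nonzero, since otherwise $x,\iota x,x'$ would span a plane on the quadric. The line therefore contains exactly one further zero of $Q_E$, which we may take to be $x'$. It is unimodular because $\langle x,x'\rangle_E$ is a unit. With the obvious notation,
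$$\langle x,x'\rangle_E=\gamma\lambda\lambda'(r_0r_1'-r_1r_0')^2\in\Fq^*\iota .$$
Taking norms gives $c_E(x)c_E(x')=\eta(-\Delta\Nm\gamma)=-1$.

For the last assertion, take $E=\Fq\times\Fq$ and $Q_E=(Q|_\pi,Q|_{\pi^\perp})$.
\end{proof}

Call a polynomial $A_0+A_1t+A_1^qt^q+A_2t^{q+1}$ \emph{Hermitian} if $A_0,A_2\in\Fq$ and $A_1\in\Fqt$. The next lemma describes the words $c_E$ on the generators meeting $L$.

\begin{lemma}\label{model}
Let $h$ be a Hermitian polynomial and let $\mu\in\Fqt^*$. There is a word $c_0$ with $c_0(L)=1$ and the following properties.
\begin{enumerate}
\item[(a)] Each rational point $a\ne0$ of $L$ lies on exactly one further generator of the support. For $a\neq\infty$, this is $L_{a,y}$ with $y=h(a)+\Tr(\mu a^{q-1})$.
\item[(b)] On the pencil through the point $0$, either $c_0$ vanishes nowhere, or there is a projective coordinate $y$ over $\Fq$ such that $c_0$ is a nonzero multiple of $\eta(y)$ for $y\neq0,\infty$ and vanishes at $y=0,\infty$.
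\end{enumerate}
\end{lemma}
\begin{proof}
Put $b=2\mu^q$ and $\Delta=b^{q+1}$, and define
$$\iota(y_0,y_1,\xi,y_2,y_3)=(\Delta y_1,\,y_0,\,(b\xi)^q,\,\Delta y_3,\,y_2).$$
This operator is self-adjoint, satisfies $\iota^2=\Delta$, and makes $V$ a sum of three free $E$-modules of rank one. Hence there is a unique $Q_E$ with $\Tr_EQ_E=Q$. Its zeros are the common zeros of $Q$ and
$$\langle \iota x,x\rangle=2(y_0y_2+\Delta y_1y_3)-\Tr(b\xi^2).$$
By \eqref{pl}, the vector $L$ is a unimodular zero, and $\PP(EL)$ is the pencil through $0$. For $a\ne0$, the vector $L_{a,y}$ is a zero exactly when $2ya^{q+1}=\Tr(ba^2)$, that is, when $y=\Tr(\mu a^{q-1})$. Thus $c_0=\pm c_E$ works for $h=0$. The two cases of (b) correspond to $E=\Fqt$ and $E=\Fq\times\Fq$.

For general $h$, consider the isometry of $L^\perp=\{y_3=0\}$ that adds $A_0y_1+\Tr(A_1\xi)+A_2y_2$ to $y_0$. Extend it to $V$ by Witt's theorem and apply it to the word just found.
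\end{proof}

\section{Reduction to a logarithmic differential form}\label{red}

Put $\kappa=q^2-q+2$. The \emph{Frobenius vector field} $\partial=\sum x_i^{q^2}\partial/\partial x_i$ sends the left-hand side $F$ of \eqref{herm} to $-F^q$. It therefore defines a section of $T_X(q^2-1)$. In our chart,
$$\partial=w\,\partial_t+v\,\partial_s,\qquad\text{where}\quad w=t^{q^2}-t,\quad v=s^{q^2}-s .$$
Its zero scheme is the reduced set $\Pi$ of rational points. Contraction with $\partial$ gives the Koszul sequence
\begin{equation}\label{koszul}
0\longrightarrow\OO_X(-\kappa)\stackrel{\theta}{\longrightarrow}\Omega^1_X\longrightarrow \mathcal I_\Pi(q^2-1)\longrightarrow0,
\end{equation}
where $\theta=w\,ds-v\,dt$ in the chart.

Fix a nonzero word $c$ with support $S$, and put $C=\sum_{L\in S}L$.

\begin{proposition}\label{form}
There is a rational $1$-form $\omega$ on $X$ with $\omega(\partial)=0$ that locally has the shape
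\begin{equation}\label{log}
\omega=\sum_{L\in S}c(L)\frac{d\ell_L}{\ell_L}+(\text{a regular form}),
\end{equation}
where $\ell_L$ is a local equation of $L$.
\end{proposition}
\begin{proof}
Cover $X$ by affine open sets $U$ on which all generators are principal, and let $\omega_U$ be the sum in \eqref{log}. The field $\partial$ is tangent to every generator, so $\omega_U(\partial)$ is regular on $U$.

At a rational point $P$, the function $\partial\ell_L/\ell_L$ vanishes if $P\notin L$. It takes the value $-1$ for every $L$ through $P$, because the equations $\ell=s$ and $\ell=t-a-ys$ satisfy $\partial\ell=\ell^{q^2}-\ell$. Since $c$ is a word, $\omega_U(\partial)$ vanishes on $\Pi\cap U$. By \eqref{koszul}, we can subtract a regular form from $\omega_U$ so that $\omega_U(\partial)=0$.

The differences $\omega_U-\omega_{U'}$ now form a cocycle with values in $\OO_X(-\kappa)$. As $H^1(X,\OO_X(-\kappa))=0$, a further correction by regular multiples of $\theta$ makes the forms glue.
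\end{proof}

We can write $\omega=g\theta$, where $g$ is a rational section of $\OO_X(-\kappa)$. Since $\theta$ has only isolated zeros, the divisor of poles of $g$ is $C$.

\begin{definition}
Let $R$ be the divisor of zeros of $g$. Let $\varphi=d\omega$, which by \eqref{log} is a regular $2$-form, hence a section of $\OO_X(q-3)$. For a rational point $P$, let $m_P$ be the number of generators of $S$ through $P$. We call $P$ \emph{covered} if $m_P>0$, a \emph{node} if $m_P=2$, and \emph{rich} if $m_P\ge3$.
\end{definition}

Since $c$ is a word, we never have $m_P=1$. By definition,
\begin{equation}\label{class}
R\sim C-\kappa H,\qquad R\cdot H=|S|-(q+1)\kappa .
\end{equation}
As $R$ is effective, this already gives the lower bound in \eqref{known}. In the chart we identify $\varphi$ with its coefficient of $dt\wedge ds$, a polynomial of degree at most $q-3$ in $t,s,z$. Differentiating $\omega=g\,(w\,ds-v\,dt)$ gives
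\begin{equation}\label{pde}
\partial g-2g=\varphi .
\end{equation}

\begin{lemma}\label{mult}
\begin{enumerate}
\item[(a)] For $L\in S$ we have $R\cdot L=\sum_{P}(m_P-2)$, summed over the rational points of $L$.
\item[(b)] At a covered point $P$, the divisor $R$ has multiplicity $m_P-2$. Let $\ell_i$ be linear local equations of the generators of $S$ through $P$, and let $c_i$ be the values of $c$ on them. Then the tangent directions of $R$ at $P$ are the zeros of the form $\sum c_i\,d\ell_i/\ell_i$ on $\PP(T_PX)$.
\item[(c)] If a generator $L\notin S$ has exactly $r$ covered points, then each of them satisfies
$$m_P\ge\frac{q^2+q}{q-1+r}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{class}, we have $R\cdot L=(1-q)+\sum_P(m_P-1)-\kappa$, and $L$ has $q^2+1$ rational points.

(b) Use the coordinates $u=t-a$ and $s$ at $P$. Since $\sum c_i=0$, we have
$$\sum c_i\frac{d\ell_i}{\ell_i}=\frac{G(u,s)}{\prod\ell_i}\,(s\,du-u\,ds)$$
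for a nonzero form $G$ of degree $m_P-2$. The leading term of $\theta$ at $P$ is $s\,du-u\,ds$. Multiplying \eqref{log} by $\prod\ell_i$ shows that the local equation $g\prod\ell_i$ of $R$ has leading term $G$.

(c) Write $R=jL+R_1$, where $R_1$ is effective and does not contain $L$. By (b), the multiplicity of $R_1$ at a covered point $P\in L$ is $m_P-2-j\ge0$. Summing over the covered points of $L$, we get
$$\sum m_P-\kappa=R\cdot L\ge j(1-q)+\sum(m_P-2-j).$$
This rearranges to $(j+2)(q-1+r)\ge q^2+q$, and $m_P\ge j+2$.
\end{proof}

\begin{corollary}\label{nonclosed}
If $|S|\le(q+1)^2(q-1)$, then $R\cdot H\le(q+1)(q-3)$ and $\varphi\ne0$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{class}. Suppose that $\varphi=0$. At an uncovered rational point, $g$ is regular and $\partial$ vanishes, so \eqref{pde} shows that the point lies on $R$. At most $|S|(q^2+1)/2$ points are covered. Lemma \ref{count} now gives
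$$R\cdot H\ge q^3+1-\frac{|S|}2\ge\frac{(q+1)(q^2-2q+3)}2>(q+1)(q-3),$$
a contradiction.
\end{proof}

\section{The case of a generator on which $\varphi$ does not vanish}\label{local}

In this section $p\ge5$. We fix a generator $L\in S$ such that
\begin{equation}\label{hyp}
\varphi|_L\ne0\qquad\text{and}\qquad R\cdot L\le q-3,
\end{equation}
and we scale $c$ so that $c(L)=1$. Our aim is to show that $c$ agrees with a word from Lemma \ref{model} on all generators meeting $L$.

By Lemma \ref{mult}(a), the line $L$ has at most $q-3$ rich points, and its other rational points are nodes. Also, $\varphi$ has at most $q-3$ zeros on $L$. We may therefore choose coordinates so that $t=\infty$ is a node at which $\varphi\neq0$. For a rational function of $t$, the notation $O(t^m)$ will refer to its order at infinity.

Expand in $k(t)((s))$:
$$g=\sum_{j\ge-1}g_j(t)s^j,\qquad\varphi=\sum_{j\ge0}\varphi_j(t)s^j .$$
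Here $\varphi_0$ is a polynomial of degree exactly $q-3$. By \eqref{z}, $\varphi_1$ is a polynomial of degree at most $2q-4$. Comparing coefficients of $ds$ in \eqref{log} gives $g_{-1}=1/w$. Equation \eqref{pde} gives $wg_j'-(j+2)g_j=\varphi_j$ for $j=0,1$. Since $w'=-1$, this means
\begin{equation}\label{ode}
(w^2g_0)'=w\varphi_0,\qquad (w^3g_1)'=w^2\varphi_1 .
\end{equation}

The $g_j$ are regular at the non-rational points of $L$, since no other generator passes through such a point. At $a\in\Fqt$, comparing coefficients of $dt$ in \eqref{log} shows that $-vg-\sum_y c(L_{a,y})/(t-a-ys)$ is regular. For $j=0,1$ it follows that
\begin{equation}\label{polar}
g_j=\frac{M_{j+1}(a)}{(t-a)^{j+2}}+(\text{regular at }a),\qquad\text{where}\quad M_i(a)=\sum_{y\in\Fq}c(L_{a,y})\,y^i .
\end{equation}

\begin{definition}
We put $Y=w^2g_0$ and $B=w^2(g_0^2-g_{-1}g_1)$.
\end{definition}

\begin{lemma}\label{YB}
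The function $Y$ is a polynomial, and $Y(a)=M_1(a)\in\Fq$ for all $a\in\Fqt$. The finite poles of $B$ lie at rich points and have order at most $2$. Moreover, $B=O(t^{2q-2})$.
\end{lemma}
\begin{proof}
For $a\in\Fqt$ we have $w=-(t-a)+(t-a)^{q^2}$. Thus \eqref{polar} gives the claim about $Y$, as well as
$$B=w^2g_0^2-wg_1=\frac{M_1(a)^2+M_2(a)}{(t-a)^2}+(\text{regular at }a).$$
If $a$ is a node and $L_{a,y}$ is its second generator in $S$, then $c(L_{a,y})=-1$. Hence $M_1(a)=-y$ and $M_2(a)=-y^2$, so $B$ is regular at $a$.

To treat infinity, exchange $x_0\leftrightarrow x_1$ and $x_2\leftrightarrow x_3$, which preserves \eqref{herm}. Mark the objects of the new chart with a tilde. Then $\tilde t=1/t$, and $\tilde s=z/t=-t^{q-1}s+O(s^q)$ by \eqref{z}. Since $g$ is a section of $\OO_X(-\kappa)$, we have $g=t^{-\kappa}\tilde g$ up to a constant. Up to the same constant, $g_j=t^{-\kappa}(-t^{q-1})^j\tilde g_j$ for $j\le1$. Also $w=-t^{q^2+1}\tilde w$. So $B$ is a constant multiple of $t^{2q-2}\tilde B$, and $\tilde B$ is regular at the node $\tilde t=0$.
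\end{proof}

\begin{lemma}\label{split}
The rational functions
$$\alpha=-\frac{B}{\varphi_0}=O(t^{q+1})\qquad\text{and}\qquad f=\frac{B'+\varphi_1}{2\varphi_0}=O(t^q)$$
satisfy $Y=\alpha+wf$, $\ \alpha'=f$ and $f'=\varphi_0$.
\end{lemma}
\begin{proof}
Differentiate the identity $w^2B=Y^2-w^3g_1$ and use \eqref{ode}. The result is
$$-2wB+w^2B'=2wY\varphi_0-w^2\varphi_1,$$
which is the first equation. Differentiating that equation and using $Y'=w\varphi_0$ gives
$$\alpha'-f=w(\varphi_0-f').$$
Hence $\varphi_0-f'$ vanishes to order at least $q^2-q$ at infinity.

Let $o_a$ be the order of vanishing of $\varphi_0$ at $a\in k$. By Lemma \ref{YB},
\begin{equation}\label{orders}
\text{the pole order of $f$ at $a$ is at most }\begin{cases}o_a+3&\text{if $a$ is rich,}\\ o_a&\text{otherwise.}\end{cases}
\end{equation}
We have $\sum o_a=q-3$, and there are at most $q-3$ rich points. So $\varphi_0-f'$ has at most $2(q-3)+4(q-3)$ poles, counted with multiplicity. This number is less than $q^2-q$. Therefore $f'=\varphi_0$, and then $\alpha'=f$.
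\end{proof}

We now use the fact that $Y$ takes its values on $\Fqt$ in the subfield $\Fq$.

\begin{lemma}\label{values}
The section $\varphi|_L$ has a single zero, and this zero is a rich point. If the coordinates are chosen so that it is $t=0$, then there are a Hermitian polynomial $h$ and an element $\mu\in\Fqt^*$ such that
$$Y(a)=h(a)+\Tr(\mu a^{q-1})\qquad\text{for all }a\in\Fqt .$$
\end{lemma}
\begin{proof}
Let $\Sigma\subset k$ be the set of finite poles of $f$, and let $f_a$ be the polar part of $f$ at $a\in\Sigma$. As $f'$ is a polynomial, every exponent occurring in $f_a$ is divisible by $p$. By \eqref{orders}, each $a\in\Sigma$ then has $o_a\ge p-3\ge2$, so
\begin{equation}\label{few}
2|\Sigma|\le q-3 .
\end{equation}
Also by \eqref{orders}, every pole has order at most $q$. Thus $F_a:=(t-a)^qf_a$ lies in $k[t^p]$ and has degree less than $q$.

Put $A=\alpha+\sum_{a\in\Sigma}(a^{q^2}-t)f_a$. Lemma \ref{split} gives
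$$Y=A+\sum_{a\in\Sigma}F_a(t)\,(t^q-a^q)^{q-1}+w\Big(f-\sum_{a\in\Sigma}f_a\Big).$$
All terms other than $A$ are polynomials. So $A$ is a polynomial too, and $\deg A\le q+1$. The remainder of $Y$ modulo $w$ is therefore
\begin{equation}\label{rem}
A+\sum_{a\in\Sigma}F_a(t)\sum_{j=0}^{q-1}a^{q(q-1-j)}t^{qj}=:\sum_{i,j=0}^{q-1}Y_{i,j}\,t^{i+qj}.
\end{equation}
This polynomial equals its own $q$-th power as a function on $\Fqt$. Hence $Y_{j,i}=Y_{i,j}^q$ for all $i,j$.

The left-hand side of \eqref{rem} shows that $Y_{i,j}=0$ if $p\nmid i$ and $j\ge2$. By symmetry, $Y_{i,j}=0$ if $i\ge2$ and $p\nmid j$. Fix $i\ge2$, and let $F_{a,i}$ be the coefficient of $t^i$ in $F_a$. With $m=q-1-j$, the vanishing just obtained reads
$$(m+1)\sum_{a\in\Sigma}F_{a,i}\,a^{qm}=0\qquad(0\le m\le q-1).$$
Consequently, the rational function
$$\sum_{a\in\Sigma}\frac{F_{a,i}}{(x-a^q)^2}=\sum_{m\ge0}(m+1)\Big(\sum_{a\in\Sigma}F_{a,i}\,a^{qm}\Big)x^{-m-2}$$
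vanishes to order at least $q+2$ at $x=\infty$. By \eqref{few} it has at most $q-3$ poles, so it is zero. Thus $F_{a,i}=0$ for all $i\ge2$, and every $F_a$ is constant.

It follows that every finite pole of $f$ has order $q$. By \eqref{orders}, such a pole is a rich point with $o_a=q-3$. In particular $|\Sigma|\le1$.

If $\Sigma$ is empty, then \eqref{rem} equals $A=\alpha$. The relations $Y_{j,i}=Y_{i,j}^q$ force $\alpha$ to be Hermitian, and then $\varphi_0=\alpha''=0$, contrary to \eqref{hyp}. This proves the first assertion.

If $\Sigma=\{0\}$, then \eqref{rem} equals $A+\lambda t^{q(q-1)}$ with $\lambda\ne0$. The same relations give $\lambda\in\Fqt$ and $A=h+\lambda^qt^{q-1}$ with $h$ Hermitian. We take $\mu=\lambda^q$.
\end{proof}

\begin{theorem}\label{line}
Let $L\in S$ satisfy \eqref{hyp}. Then $R\cdot L=q-3$, and $L$ has exactly one rich point $P$. This point is the only zero of $\varphi$ on $L$, and $m_P=q-1$. In a suitable projective coordinate $y$ on the pencil through $P$, the word $c$ is a nonzero multiple of $\eta(y)$ for $y\ne0,\infty$ and vanishes at $y=0,\infty$.
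\end{theorem}
\begin{proof}
Choose coordinates as in Lemma \ref{values}. At a node $a\ne\infty$, the second generator in $S$ is $L_{a,y}$ with $y=-Y(a)$. Let $c_0$ be the word given by Lemma \ref{model} for $-h$ and $-\mu$, and put $c'=c-c_0$. Then $c'$ vanishes on $L$ and on every generator through a node $a\ne\infty$ of $c$ on $L$.

Write $m'_P$ for the numbers $m_P$ of the word $c'$. Suppose that $c'$ covers $r\ge1$ points of $L$. Each of them is $\infty$ or a rich point of $c$, so $r\le q-2$. Lemma \ref{mult}(c), applied to $c'$, shows that these points satisfy
$$q\ge m'_P\ge\frac{q^2+q}{q-1+r}>2 .$$
This forces $r\ge2$. It also excludes the point $\infty$, where $m'_P\le2$. Hence $c'$ covers at least $j=r-1\ge1$ rich points $P\ne0$ of $c$. At these points $m'_P\le(m_P-1)+1=m_P$. Lemma \ref{mult}(a) now gives
$$R\cdot L\ge j\Big(\frac{q^2+q}{q+j}-2\Big)=q-2+\frac{(j-1)(q^2-2q-2j)}{q+j}\ge q-2,$$
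contrary to \eqref{hyp}.

So $c=c_0$ on all generators meeting $L$. By Lemma \ref{model}, the point $P=0$ is the only rich point of $L$, and $m_P\in\{q-1,q+1\}$. Since $m_P-2=R\cdot L\le q-3$, we are in the second case of Lemma \ref{model}(b).
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{attained}, every set $S_\pi$ supports a word of weight $(q+1)^2(q-1)$. Conversely, let $c$ be a nonzero word whose support satisfies $|S|\le(q+1)^2(q-1)$. We show that $S=S_\pi$ for some $\pi$. This suffices, since two words of minimum weight with the same support are proportional.

\medskip\noindent
{\bf Step 1: an upper bound for the average of $R\cdot L$.} Put $e=R\cdot H/(q+1)$, so that $|S|=(q+1)(\kappa+e)$. By Corollary \ref{nonclosed}, we have $e\le q-3$ and $\varphi\ne0$. From \eqref{class} and \eqref{hodge},
\begin{equation}\label{avg}
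\sum_{L\in S}R\cdot L=\kappa\,R\cdot H+R^2\le(q+1)(\kappa+e)e=e|S|\le(q-3)|S| .
\end{equation}
Writing $\varepsilon(L)=R\cdot L-(q-3)$, we obtain $\sum_{L\in S}\varepsilon(L)\le0$.

\medskip\noindent
{\bf Step 2: equality holds.} Let $T$ be the set of generators in $S$ on which $\varphi$ vanishes identically. Then $|T|\le(q+1)(q-3)$. We estimate in two ways the number $\nu$ of nodes that lie on one generator of $T$ and one of $S\setminus T$.

Let $L\in S\setminus T$. Theorem \ref{line} shows that $\varepsilon(L)\ge0$, and that $\varphi$ vanishes at no node of $L$ if $\varepsilon(L)=0$. In any case, $\varphi$ has at most $q-3$ zeros on $L$. Therefore
$$\nu\le(q-3)\sum_{L\in S\setminus T}\varepsilon(L).$$

By Lemma \ref{mult}(a), a generator $L\in T$ has at least $q^2+1-R\cdot L=q^2-q+4-\varepsilon(L)$ nodes. Put $D=\sum_{L\in T}L$. The number of ordered pairs of distinct intersecting generators in $T$ is $D^2+(q-1)|T|$, which is at most $(2q-4)|T|$ by \eqref{hodge}. Therefore
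$$\nu\ge(q^2-3q+8)|T|-\sum_{L\in T}\varepsilon(L).$$

Combining the two estimates and using $\varepsilon(L)\ge-(q-3)$, we find
$$(q-3)\sum_{L\in S}\varepsilon(L)\ge(q^2-3q+8)|T|+(q-4)\sum_{L\in T}\varepsilon(L)\ge(4q-4)|T| .$$
By Step 1, the set $T$ is empty and $\varepsilon(L)=0$ for all $L\in S$. So equality holds throughout \eqref{avg}. In particular $|S|=(q+1)^2(q-1)$, and numerically
$$R\equiv(q-3)H,\qquad C\equiv(q^2-1)H .$$

\medskip\noindent
{\bf Step 3: the shape of $S$.} Theorem \ref{line} now applies to every $L\in S$. Hence there are $|S|/(q-1)=(q+1)^2$ rich points, and each lies on exactly two generators outside $S$. Let $\mathcal G$ be the set of generators outside $S$ that contain a rich point.

Let $P$ be a rich point. By Lemma \ref{mult}(b) and Theorem \ref{line}, the divisor $R$ has multiplicity $q-3$ at $P$, and its tangent directions are the zeros of
$$\sum_{b\in\Fq^*}\eta(b)\frac{dy}{y-b}.$$
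This form vanishes at $y=0$ and at $y=\infty$, because $\sum_b\eta(b)b^{\pm1}=0$ for $q>3$. So both generators $M\in\mathcal G$ through $P$ are tangent to $R$ at $P$. If such an $M$ were not a component of $R$, we would get $R\cdot M>q-3$, contrary to Step 2.

Thus every $M\in\mathcal G$ is contained in $R$. By Lemma \ref{mult}(b), $R$ contains no node, so all covered points of $M$ are rich. Their number is $C\cdot M/(q-1)=q+1$. It follows that $|\mathcal G|=2(q+1)$.

Consider the graph with vertex set $\mathcal G$ whose edges are the rich points. It has $2(q+1)$ vertices, $(q+1)^2$ edges and no triangle. By the equality case of Mantel's theorem, it is $K_{q+1,q+1}$. On $Q^-(5,q)$, its two parts are mutually orthogonal sets of $q+1$ pairwise non-collinear points. Three pairwise non-collinear points of the quadric span a non-degenerate plane. Hence the two parts are the conics in a pair of polar planes $\pi$ and $\pi^\perp$. The rich points correspond to the lines joining these conics, and so $S=S_\pi$.
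\end{proof}

\begin{corollary}\label{real}
Let $p\ge5$. A real eigenfunction of the collinearity graph of $Q^-(5,q)$ for the eigenvalue $-(q^2+1)$ has at least $(q+1)^2(q-1)$ nonzero values. Equality holds exactly for the nonzero multiples of the functions of Proposition \ref{attained} with support $S_\pi$.
\end{corollary}
\begin{proof}
If $N$ is the line--point incidence matrix, the adjacency matrix is $N^{\mathsf T}N-(q^2+1)I$. So the eigenspace is the real kernel of $N$. The support of a nonzero real vector in this kernel contains the support of a primitive integer vector in it. Reducing that vector modulo $p$ gives a nonzero word, and Theorem \ref{main} applies. Finally, two eigenfunctions with the same minimum support are proportional.
\end{proof}

A standard projection argument, of the kind used in \cite{PSV,DV}, carries the result to higher rank with a small loss. Let $d_n$ be the minimum weight of a nonzero $\Fp$-valued function on the points of $Q^-(2n+1,q)$ that sums to zero on every maximal subspace of the quadric. Thus $d_2=d$.

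\begin{corollary}\label{higher}
For $p\ge5$ and $n\ge2$ we have $q^{n-2}(d-8)<d_n\le q^{n-2}d$.
\end{corollary}
\begin{proof}
Let $n\ge3$. The lines of the quadric through a point $x$ are the points of a quotient quadric $Q^-(2n-1,q)$. Pull back a word of the quotient to the cone $x^\perp\setminus\{x\}$ and extend it by zero. The result is a word, so $d_n\le qd_{n-1}$. This gives the upper bound.

Now let $c$ be a word of weight $d_n$ with support $S$. We use the parameters of the collinearity graphs, see \cite[Theorem 2.2.12]{BVM}. The graph of $Q^-(2n+1,q)$ has second eigenvalue $q^{n-1}-1$, and its valency is less than $1/q$ times its order. Hence some $x\in S$ has $W$ neighbours in $S$, where
$$W\le d_n/q+q^{n-1}\le q^n+2q^{n-1}.$$
The order $v_0$ and the valency $k_0$ of the graph of the quotient at $x$ satisfy
$$v_0=\frac{(q^{n-1}-1)(q^n+1)}{q-1},\qquad v_0-qk_0=q^n-q^{n-1}+q+1 .$$
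At least $v_0-W\ge q^{2n-4}(q^2-2)$ lines through $x$ meet $S$ only in $x$. By averaging, one of these lines $\ell$ has $W':=|S\cap\ell^\perp|-1\le Wk_0/(v_0-W)$. Since $q\ge5$,
$$qW'\le W+\frac{3q^{n-1}W}{v_0-W}\le W+\frac{3q^2(q+2)}{q^2-2}\le W+5q .$$

Let $P$ be one of the $q$ points of $\ell\setminus\{x\}$. Summing $c$ along the lines through $P$ gives a word of the quotient at $P$, which is nonzero at $\ell$. Hence $|S\cap P^\perp|\ge d_{n-1}$. Adding these $q$ inequalities yields
$$qd_{n-1}\le(d_n-1-W)+q(1+W')<d_n+6q .$$
By induction, $d_n/q^{n-2}>d-6q/(q-1)>d-8$.
\end{proof}

\begin{remark}
Theorem \ref{main} does not cover the characteristics $2$ and $3$. For $p=3$, equation \eqref{class} and Proposition \ref{attained} still give $q^3+q+2\le d\le(q+1)^2(q-1)$, so that $d=32$ for $q=3$. The step that fails is \eqref{few}, since $f$ may then have a triple pole at a rich point where $\varphi$ does not vanish. For even $q$ the construction of Proposition \ref{attained} is not available, and we do not improve on \eqref{known}. These two cases remain open, as does the question whether the upper bound in Corollary \ref{higher} is exact for $n\ge3$.
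\end{remark}

\end{document}
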